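\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title[Critical Lane-Emden systems on closed manifolds]{Positive solutions of critical Lane-Emden systems\\ on closed Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.}\ \ We prove that the Lane-Emden system $Lu=v^p$, $L^*v=u^q$, with $(p,q)$ on the critical hyperbola, has a positive solution on a closed Riemannian manifold if and only if the principal eigenvalue of the smooth second order elliptic operator $L$ is positive. This solves the Bahri-Brezis problem for Hamiltonian systems, for all dimensions $n\geq3$ and all critical exponents, with no assumption on the curvature or the topology.

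\section{Introduction and statement of results}

Consider a smooth closed connected Riemannian manifold $(M^n,g)$, $n\geq3$, a function $h$ on $M$, and the equation
\begin{equation}\label{scalar}
-\Delta_gu+hu=u^{\frac{n+2}{n-2}},\qquad u>0\quad\hbox{in } M.
\end{equation}
A solution can exist only if $-\Delta_g+h$ is coercive. For the conformal Laplacian this condition is also sufficient, by the solution of the Yamabe problem due to T. Aubin \cite{A} and R. Schoen \cite{Sc}. For a general $h$ the associated Sobolev quotient may have no minimizer. Using the topological method of A. Bahri and J.-M. Coron \cite{B-C}, A. Bahri and H. Brezis \cite{B-B} showed that coercivity still suffices when $n=3,4,5$, and they conjectured the same in all dimensions. Their question was recently answered by H. Chen and L. Ma \cite{C-M}.

The same question arises for Hamiltonian systems. There the Sobolev exponent is replaced by the critical hyperbola
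\begin{equation}\label{hyperbola}
\frac1{p+1}+\frac1{q+1}=\frac{n-2}{n},\qquad p,q>0.
\end{equation}
On Euclidean domains, solutions below the first level of noncompactness were found for perturbed Dirichlet problems in \cite{H-M-V,G-M} and for a Neumann problem in \cite{P-S-T}. S. Jin and S. Kim \cite{J-K} treated domains with a small hole. On closed manifolds, W. Chen and Z. Wang \cite{C-W} constructed blowing-up solutions of asymptotically critical systems, under conditions on the potential and the exponents. We know of no previous result giving existence for $p\neq q$ on an arbitrary closed manifold, exactly on the hyperbola, from coercivity alone.

In this paper we prove such a result, and we also allow a drift. Let $X$ be a smooth vector field, let $h\in\mathcal C^\infty(M)$, and set
$$
L=-\Delta_g+X+h.
$$
We denote by $L^*$ the formal adjoint of $L$ and by $\lambda_1(L)=\lambda_1(L^*)$ the principal eigenvalue. When $X=0$, the condition $\lambda_1(L)>0$ means coercivity. We study the system
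\begin{equation}\label{system}
\left\{
\begin{aligned}
Lu&=v^p&&\hbox{in } M,\\
L^*v&=u^q&&\hbox{in } M,\\
u,v&>0&&\hbox{in } M.
\end{aligned}
\right.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a smooth closed connected Riemannian manifold with $n\geq3$, and let $(p,q)$ satisfy \eqref{hyperbola}. Then \eqref{system} has a smooth solution if and only if $\lambda_1(L)>0$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The whole hyperbola is covered, including the part where one exponent is less than $1$.
\item[(ii)] If $X=0$ and $p=q$, then testing the difference of the two equations with $u-v$ gives $u=v$. In this case we recover the known theorem for \eqref{scalar} with smooth $h$.
\item[(iii)] If $p=1$ and $n\geq5$, we obtain a positive solution of the fourth order equation $L^*Lu=u^{\frac{n+4}{n-4}}$.
\end{itemize}
\end{remark}

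For $p\neq q$ the system is not conformally covariant, its bubbles are not explicit, and no positive mass theorem is available. For this reason we never compute the expansion of the energy of a bubble. Instead we show that, if there is no solution, then the energy of a suitably corrected bubble agrees with the Euclidean value almost up to the order of the interaction of two bubbles (Lemma \ref{flat}). An intersection argument proves this on a fine net of points, and smoothness extends it to all of $M$. With such bubbles the Bahri-Coron method works in every dimension.

The intersection argument is a variant of the Borsuk-Ulam type theorem behind Gromov's waist inequality \cite{G,Me}. In the scalar case, an intersection argument for cycles of atomic measures, together with an energy estimate under local mass constraints, is used in \cite{C-M}. A degree argument with $2^m$ bubbles appears in \cite{LN}.

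\vskip 0.1in
The plan of the paper is the following. In Section 2 we introduce the dual energy and decompose its Palais-Smale sequences. In Section 3 we construct the corrected bubbles and estimate the energy of several of them from above and from below. Theorem \ref{main} is proved in Section 4. The Appendix contains a spectral lemma and a regularity lemma.

\section{Preliminary Results}

From now on $\lambda_1(L)>0$. Exchanging $L$ and $L^*$ if necessary, we assume $p\leq q$. We set
$$
r=\frac{q+1}{q},\qquad s=\frac{p+1}{p},\qquad a=\min\{n-2,\,(n-2)p-2\}.
$$
It follows from \eqref{hyperbola} that
\begin{equation}\label{exponents}
\frac1r+\frac1s=1+\frac2n,\quad pq>1,\quad aq\geq n+2,\quad (n-2)(p+1)\geq n+a.
\end{equation}
We write $d$ for the distance on $M$, $B(x,\rho)$ for geodesic balls, and $B_\rho$ for Euclidean balls centered at $0$. We use the same letter for a kernel and its integral operator. Let $K(y,y')=\kappa_n|y-y'|^{2-n}$ be the Green function of $-\Delta$ on $\R^n$, and let $G$ be the Green function of $L$. By the maximum principle $G>0$. Since $L^{-1}$ is a pseudo-differential operator with principal symbol $|\xi|_g^{-2}$, we have the following standard facts.

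\begin{proposition}\label{green}
$G$ is comparable to $d^{2-n}$, and $G=\kappa_nd^{2-n}(1+O(d^b))$ for every $b<1$. If $Y_1,\dots,Y_j$ are smooth vector fields on $M\times M$ tangent to the diagonal, then $|Y_1\cdots Y_jG|\leq Cd^{2-n}$.
\end{proposition}

We call $(f,\varphi)$ a \emph{unit pair} if $f,\varphi\geq0$ and $\|f\|_r=\|\varphi\|_s=1$. Put $Q(f,\varphi)=\int_MfG\varphi$ and $Q_0(f,\varphi)=\int_{\R^n}fK\varphi$. Let $\Lambda_0$ be the supremum of $Q_0$ over unit pairs. It is finite by the Hardy-Littlewood-Sobolev (HLS) inequality.

\begin{proposition}\label{euclid}
\begin{itemize}
\item[(i)] \cite{Li,Lio} $\Lambda_0$ is attained by a unit pair $(f_0,\varphi_0)=(U^q,V^p)$, which satisfies $K\varphi_0=\Lambda_0U$ and $Kf_0=\Lambda_0V$. Maximizing sequences are relatively compact in $L^r\times L^s$ up to translations and dilations.
\item[(ii)] \cite{H,H-V} The system $u=K(v^p)$, $v=K(u^q)$ has exactly one nonzero nonnegative solution in $L^{q+1}\times L^{p+1}$, up to translations and dilations. It is smooth, radial about a point, and strictly decreasing.
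\item[(iii)] \cite{H-V} $|y|^{n-2}V(y)$ has a positive limit at infinity, and $U(y)=O(|y|^{-b})$ for every $b<a$.
\item[(iv)] \cite{F-K-P} Every solution of the linearization of $-\Delta u=v^p$, $-\Delta v=u^q$ at the solution in (ii) which tends to $0$ at infinity is generated by translations and dilations.
\end{itemize}
\end{proposition}

In (ii), the symmetry is proved in \cite{H} and the uniqueness of the radial solution in \cite{H-V}. Multiplying $U$ and $V$ by constants, we see that the solution in (ii) has $\int u^{q+1}=\Lambda_0^{-n/2}$. By (iii) and \eqref{exponents}, $f_0=O(|y|^{-n-1})$, and for $b<a$ and $R\geq1$,
\begin{equation}\label{moments}
\int_{\R^n}(1+|y|)^b(U^{q+1}+V^{p+1})<\infty,\qquad \int_{B_R}\varphi_0\geq cR^{n-2-a}.
\end{equation}

Next we fix the translations and dilations. Let $\nn=(0,\dots,0,1)\in\R^{n+1}$, and define $\zeta:\R^n\to S^n$ by
$$
\zeta(y)=\Big(\sin(\pi|y|)\frac{y}{|y|},\,\cos(\pi|y|)\Big)\ \hbox{ for }|y|\leq1,\qquad \zeta(y)=-\nn\ \hbox{ for }|y|\geq1.
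$$
A unit pair on $\R^n$ is \emph{centered} if $\int\zeta f^r=0$. Consider
$$
\mathfrak b(\xi,\rho)=\int_{\R^n}\zeta(\xi+\rho y)f_0(y)^r\,dy,\qquad(\xi,\rho)\in\R^n\times(0,\infty).
$$
Since $f_0$ is strictly decreasing, reflection across $\xi^\perp$ gives $\mathfrak b(\xi,\rho)\cdot(\xi,0)>0$ for $\xi\neq0$. The last component of $\mathfrak b(0,\rho)$ decreases strictly from $1$ to $-1$. So, after dilating $(f_0,\varphi_0)$, we may assume that $(0,1)$ is the only zero of $\mathfrak b$. The differential of $\mathfrak b$ at this point is diagonal with nonzero entries. Also $|\mathfrak b|\to1$ as $(\xi,\rho)$ leaves every compact set. Thus Proposition \ref{euclid} gives:

\begin{lemma}\label{centered}
Every sequence of centered unit pairs with $Q_0\to\Lambda_0$ converges to $(f_0,\varphi_0)$ in $L^r\times L^s$.
\end{lemma}

We return to $M$. On $\mathcal S=\{f\in L^r(M):f\geq0,\ \|f\|_r=1\}$ we define
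$$
N(f)=\|G^*f\|_{p+1}=\max_{\|\varphi\|_s=1}Q(f,\varphi),\qquad E(f)=\big(\Lambda_0/N(f)\big)^{n/2}.
$$
The maximum is attained at $\varphi_f=(G^*f/N(f))^p$. By the HLS inequality, $\inf E>0$. In place of a gradient flow we use the nonlinear power method (cf. \cite{Bo}). Set
$$
Tf=\Big(\frac{G\varphi_f}{\|G\varphi_f\|_{q+1}}\Big)^q,\qquad\gamma(f)=\|G\varphi_f\|_{q+1}-N(f)\geq0.
$$
For $0\leq\tau\leq1$ let $T_\tau f$ be $(1-\tau)f+\tau Tf$ divided by its $L^r$ norm, which is at most $1$. Testing with $\varphi_f$ we get
\begin{equation}\label{gain}
N(T_\tau f)\geq N(f)+\tau\gamma(f).
\end{equation}
We put $T_{j+\tau}=T_\tau T^j$ for $j\in\mathbb N$. Then $\{T_\tau\}_{\tau\geq0}$ is a continuous deformation of $\mathcal S$ with $E(T_\tau f)\leq E(f)$.

\begin{definition}
$\{f_j\}\subset\mathcal S$ is a Palais-Smale sequence at the level $c<\infty$ if $E(f_j)\to c$ and $\gamma(f_j)\to0$.
\end{definition}

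For such a sequence $\int f_j(Tf_j)^{r-1}\to1$, so $\|f_j-Tf_j\|_r\to0$ by uniform convexity.

We give the probability measures on $M$ the Wasserstein distance $W_1$, which induces the weak topology. Let $\BB_k$ be the set of those supported on at most $k$ points, with $\BB_0=\emptyset$. The symmetric product $SP^k(M)$ is the subset of measures $\frac1k\sum_{i=1}^k\delta_{y_i}$, where the $y_i$ need not be distinct. The next lemma is the version of Struwe's decomposition \cite{St} that we need.

\begin{lemma}\label{PS}
Suppose that \eqref{system} has no solution, and let $\{f_j\}$ be a Palais-Smale sequence at the level $c$. Then $c$ is a positive integer $k$, and the distance from $f_j^r\,dv_g$ to $SP^k(M)$ tends to $0$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Call a bounded sequence of nonnegative pairs in $L^{q+1}\times L^{p+1}$ an approximate solution if
$$
\|u_j-G(v_j^p)\|_{q+1}+\|v_j-G^*(u_j^q)\|_{p+1}\to0.
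$$
Since $f_j-Tf_j\to0$, the formulas $u_j^{q+1}=N(f_j)^{-n/2}f_j^r$ and $v_j^{p+1}=N(f_j)^{-n/2}\varphi_{f_j}^s$ define an approximate solution, with $\int u_j^{q+1}\to c\Lambda_0^{-n/2}$.

The operators $G:L^s\to L^1$ and $G^*:L^r\to L^1$ are compact. Hence any approximate solution converges almost everywhere to a nonnegative solution of $u=G(v^p)$, $v=G^*(u^q)$. By Lemma \ref{regularity} and our assumption, this limit is zero.

Suppose that $\|u_j\|_{q+1}$ stays away from $0$. Then so does $\|G^*(u_j^q)\|_{p+1}$. Let $\mathcal M$ be the maximal operator and $[f]=\sup_{x,\rho}\rho^{-n/(q+1)}\int_{B(x,\rho)}f$. As in \cite{He}, splitting the integral at distance $\rho$ gives
\begin{equation}\label{hedberg}
G^*f\leq C\big(\rho^2\mathcal Mf+\rho^{2-n/r}[f]\big).
\end{equation}
Optimizing in $\rho$ we get $\|G^*f\|_{p+1}\leq C\|f\|_r^{1-2r/n}[f]^{2r/n}$. So there are $x_j$ and $\rho_j$ with $\int_{B(x_j,\rho_j)}u_j^q\geq C^{-1}\rho_j^{n/(q+1)}$. Moreover $\rho_j\to0$, because $\int_Mu_j^q\to0$. For a small fixed $\delta$ and $|y|<\delta/\rho_j$, set
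$$
\tilde u_j(y)=\rho_j^{\frac n{q+1}}u_j(\exp_{x_j}\rho_jy),\qquad\tilde v_j(y)=\rho_j^{\frac n{p+1}}v_j(\exp_{x_j}\rho_jy).
$$
The rescaled kernels are bounded by $CK$ and converge to $K$ locally uniformly off the diagonal. By H\"older's inequality, the contribution of $M\setminus B(x_j,R\rho_j)$ to the rescaled potentials on $B_{R/2}$ tends to $0$ as $R\to\infty$, uniformly in $j$. Therefore $(\tilde u_j,\tilde v_j)$ converges in $L^1_{loc}$ and almost everywhere to a solution $(\tilde u,\tilde v)$ of the system in Proposition \ref{euclid}(ii). It is nonzero since $\int_{B_1}\tilde u^q>0$.

Let $(\bar u_j,\bar v_j)$ be obtained from $(\tilde u,\tilde v)$ by undoing the rescaling on $B(x_j,\delta)$ and extending by zero. This is an approximate solution, as one sees by approximating $\tilde u^q$ and $\tilde v^p$ by bounded functions with compact support. Put $u_j'=(u_j-\bar u_j)_+$ and $v_j'=(v_j-\bar v_j)_+$. Dominated convergence in the variable $y$ gives $u_j-\bar u_j-u_j'\to0$ in $L^{q+1}$. The Brezis-Lieb argument \cite{B-L} then gives
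$$
\|u_j^q-\bar u_j^q-(u_j')^q\|_r+\|u_j^{q+1}-\bar u_j^{q+1}-(u_j')^{q+1}\|_1\to0,
$$
and similarly for $v_j$. So $(u_j',v_j')$ is again an approximate solution, and we have removed a point mass of size $\Lambda_0^{-n/2}$ from the limit of $u_j^{q+1}dv_g$. After finitely many such steps the remainder tends to $0$ in norm. The lemma follows.
\end{proof}

\begin{remark}\label{deformation}
Suppose that \eqref{system} has no solution. By \eqref{gain}, $\{T^jf\}$ is a Palais-Smale sequence for every $f$, so $E\geq1$ on $\mathcal S$. If $k$ is an integer and $k<c_1\leq c_2<k+1$, then $\gamma$ has a positive lower bound on $\{c_1\leq E\leq c_2\}$. Hence $T^j\{E\leq c_2\}\subset\{E<c_1\}$ for large $j$.
\end{remark}

\section{The Corrected Bubble Argument}

We first perturb the Euclidean maximizer. For $e\in L^\infty(\R^n\times\R^n)$ let $K_e=(1+e)K$ and $Q_e(f,\varphi)=\int fK_e\varphi$. We use the probability measures $\mu=f_0^r\,dy$ and $\nu=\varphi_0^s\,dy$, and the operators
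$$
A\alpha=\frac{K(f_0\alpha)}{\Lambda_0V},\qquad A^*\beta=\frac{K(\varphi_0\beta)}{\Lambda_0U}.
$$
They preserve positivity and constants, and
$$
Q_0(f_0\alpha,\varphi_0\beta)=\Lambda_0\int\beta A\alpha\,d\nu=\Lambda_0\int\alpha A^*\beta\,d\mu.
$$
By Lemma \ref{spectral} in the Appendix, $A$ is compact on $L^\infty$ and from $L^2(\mu)$ to $L^2(\nu)$, and there is $c_*>0$ such that
\begin{equation}\label{gap}
\sqrt{pq}\,\|A\alpha\|_{L^2(\nu)}\leq(1-c_*)\|\alpha\|_{L^2(\mu)}\quad\hbox{if }\int\alpha\,d\mu=0,\ \int\zeta\alpha\,d\mu=0.
\end{equation}

\begin{lemma}\label{IFT}
There is $\varepsilon_0>0$ such that for $\|e\|_\infty<\varepsilon_0$ there are a centered unit pair $(F_e,\Phi_e)$, a number $\Lambda(e)$ and a vector $\ell(e)\in\R^{n+1}$ with
\begin{equation}\label{EL}
K_e\Phi_e=(\Lambda(e)+\ell(e)\cdot\zeta)F_e^{r-1},\qquad K_e^*F_e=\Lambda(e)\Phi_e^{s-1}.
\end{equation}
The map $e\mapsto(F_e/f_0,\Phi_e/\varphi_0,\Lambda,\ell)\in L^\infty\times L^\infty\times\R^{n+2}$ is $O(n)$-equivariant, has bounded derivatives of each order, and sends $0$ to $(1,1,\Lambda_0,0)$. The two quotients lie between $2/3$ and $3/2$.
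\end{lemma}

\begin{proof}
Write $F=f_0(1+\alpha)^q$ and $\Phi=\varphi_0(1+\beta)^p$ with $\alpha,\beta$ small in $L^\infty$. We replace $\Lambda$ by a new unknown $\Lambda'$ in the second equation of \eqref{EL}, divide the two equations by $\Lambda_0U$ and $\Lambda_0V$, and add the $n+3$ equations $\int F^r=\int\Phi^s=1$, $\int\zeta F^r=0$. The resulting map has bounded derivatives of each order near the solution for $e=0$. Up to constant factors, its linearization there is
$$
(\alpha,\beta,c,c',l)\mapsto\Big(pA^*\beta-\alpha-c-l\cdot\zeta,\ qA\alpha-\beta-c',\ \int\alpha\,d\mu,\ \int\beta\,d\nu,\ \int\zeta\alpha\,d\mu\Big).
$$
This operator is Fredholm of index $0$, since $A$ is compact and $(\alpha,\beta)\mapsto(pA^*\beta-\alpha,-\beta)$ is invertible.

Take an element of its kernel. Integrating the second component gives $c'=0$ and $\beta=qA\alpha$. Testing the first with $\alpha$ gives $pq\|A\alpha\|^2=\|\alpha\|^2$. By \eqref{gap}, $\alpha=\beta=0$. Then $c=0$ and $l=0$, because $\zeta$ maps onto $S^n$. So the implicit function theorem applies, and its uniqueness statement gives the equivariance. Finally $\Lambda=Q_e(F,\Phi)=\Lambda'$.
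\end{proof}

The next lemma shows that $(F_e,\Phi_e)$ is the best centered pair, with a remainder term. The proof is a compactness argument of Bianchi-Egnell type \cite{B-E}. As in \cite{F-Z}, we separate the region where the perturbation is small compared to the bubble from the region where it is not.

\begin{lemma}\label{stability}
After decreasing $\varepsilon_0$, there is $c>0$ such that for $\|e\|_\infty<\varepsilon_0$ and every centered unit pair $(f,\varphi)$,
$$
Q_e(f,\varphi)\leq\Lambda(e)-c\,\|(f-2f_0)_+\|_r^r.
$$
\end{lemma}

\begin{proof}
We drop the index $e$ from $F,\Phi,\Lambda,\ell$. Let $\Psi_r(t)=((1+t)^r-1-rt)/r\geq0$ for $t\geq-1$, and put
$$
D_r=F^r\Psi_r(f/F-1),\qquad D_s=\Phi^s\Psi_s(\varphi/\Phi-1),\qquad\varepsilon^2=\int(D_r+D_s)\leq2.
$$
Both pairs are centered unit pairs, so \eqref{EL} gives
\begin{equation}\label{identity}
\Lambda-Q_e(f,\varphi)=\int(\Lambda+\ell\cdot\zeta)D_r+\Lambda\int D_s-Q_e(f-F,\varphi-\Phi).
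\end{equation}
Since $F\leq\frac32f_0$, we have $(f-2f_0)_+^r\leq CD_r$. It therefore suffices to bound \eqref{identity} below by $c\varepsilon^2$.

If this fails, there is a sequence with $e\to0$, $\varepsilon>0$ and $\Lambda-Q_e(f,\varphi)\leq o(1)\varepsilon^2$. By Lemma \ref{centered}, $\varepsilon\to0$. Write $f=F(1+\varepsilon\alpha)$ and $\varphi=\Phi(1+\varepsilon\beta)$. For a small fixed $\eta>0$, split $\alpha=\alpha'+\alpha''$ with $\alpha'=\alpha1_{\{|\varepsilon\alpha|\leq\eta\}}$, and split $\beta$ in the same way. We have $\Psi_r(t)=(1+O(\eta))t^2/(2q)$ for $|t|\leq\eta$, and $\Psi_r(t)\geq c_\eta(1+|t|+|t|^r)$ for $|t|>\eta$. Hence
$$
\frac{\|\alpha'\|^2_{L^2(\mu)}}{2q}+\frac{\|\beta'\|^2_{L^2(\nu)}}{2p}\leq1+C\eta+o(1),\qquad\int_{\{|\varepsilon\alpha|>\eta\}}(1+|\varepsilon\alpha|+|\varepsilon\alpha|^r)\,d\mu\leq C_\eta\varepsilon^2,
$$
and the analogue of the last bound holds for $\beta$. We now estimate the four parts of $Q_e(F\alpha,\Phi\beta)$.

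The constraints give $\int(1,\zeta)\alpha F^r=O(\varepsilon)$, so $\int(1,\zeta)\alpha'\,d\mu\to0$. By \eqref{gap},
$$
Q_e(F\alpha',\Phi\beta')\leq\Lambda_0(1-c_*)(1+C\eta)+o(1).
$$
By the HLS inequality, $|Q_e(F\alpha'',\Phi\beta'')|\leq C_\eta\varepsilon^{2/r+2/s-2}=C_\eta\varepsilon^{4/n}\to0$. Next,
$$
|Q_e(F\alpha'',\Phi\beta')|\leq C\int|\alpha''|\,A^*|\beta'|\,d\mu.
$$
The functions $A^*|\beta'|$ are relatively compact in $L^2(\mu)$ and bounded by $1/\varepsilon$. Fix $R\geq2$. On $\{\eta<|\varepsilon\alpha|\leq R\}$ the functions $\alpha''$ are bounded in $L^2(\mu)$, and the measure of this set tends to $0$. So this set contributes $o(1)$. The set $\{|\varepsilon\alpha|>R\}$ contributes at most $C\varepsilon^{-2}R^{1-r}\int\Psi_r(\varepsilon\alpha)\,d\mu\leq CR^{1-r}$. Since $R$ is arbitrary, this part tends to $0$. The same argument applies to $Q_e(F\alpha',\Phi\beta'')$.

For small $\eta$, \eqref{identity} is thus at least $(\Lambda_0c_*/2-o(1))\varepsilon^2$, a contradiction.
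\end{proof}

Now we move these functions to $M$. Fix a small $\delta>0$ and a smooth radial cutoff $\chi$ supported in $B_{2\delta}$, with $0\leq\chi\leq1$ and $\chi=1$ on $B_\delta$. For $x\in M$ we identify $T_xM$ with $\R^n$ by an orthonormal frame, and we denote by $J_x$ the volume density in normal coordinates. For $0<\lambda\leq\delta$ define
\begin{gather*}
e_x(y,y')=\chi(y)\chi(y')\Big(J_x(y)^{\frac1{q+1}}J_x(y')^{\frac1{p+1}}\frac{G(\exp_xy,\exp_xy')}{K(y,y')}-1\Big),\\
e_{x,\lambda}(y,y')=e_x(\lambda y,\lambda y').
\end{gather*}
By Proposition \ref{green}, $|e_x|\leq C_b(|y|+|y'|)^b$ for $0<b<1$. So we can fix $\delta$ such that $\|e_x\|_\infty\leq\varepsilon_0/2$ for all $x$. The formula
$$
(I^t_{x,\lambda}f)(\exp_x\lambda y)=\lambda^{-n/t}J_x(\lambda y)^{-1/t}f(y),\qquad|y|<\delta/\lambda,
$$
with extension by zero, defines an isometry of $L^t(B_{\delta/\lambda})$ onto $L^t(B(x,\delta))$. For $f,\varphi$ supported in $B_{\delta/\lambda}$ we have
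\begin{equation}\label{transplant}
Q(I^r_{x,\lambda}f,I^s_{x,\lambda}\varphi)=Q_{e_{x,\lambda}}(f,\varphi).
\end{equation}
With $e=e_{x,\lambda}$, the \emph{corrected bubble} $(F_{x,\lambda},\Phi_{x,\lambda})$ is the unit pair obtained by normalizing $(I^r_{x,\lambda}F_e,I^s_{x,\lambda}\Phi_e)$. Its \emph{defect} is
$$
w(x,\lambda)=\Lambda_0-\Lambda(e_{x,\lambda}).
$$
By equivariance these objects do not depend on the frame. They are continuous in $(x,\lambda)$, because $e_x$ has compact support and extends continuously to the diagonal in polar coordinates for $y-y'$. On $B(x,\delta)$, the functions $F_{x,\lambda}$ and $\Phi_{x,\lambda}$ are comparable to $\lambda^{-n/r}f_0(d(x,\cdot)/\lambda)$ and $\lambda^{-n/s}\varphi_0(d(x,\cdot)/\lambda)$.

\begin{lemma}\label{defect}
The following hold uniformly in $x$.
\begin{itemize}
\item[(i)] $\|w(\cdot,\lambda)\|_{\mathcal C^j(M)}\leq C_j$ for every $j$, with $C_j$ independent of $\lambda$.
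\item[(ii)] $w(x,\lambda)\leq C_b\lambda^b$ for $0<b<\min\{a,1\}$, and $F_{e_{x,\lambda}}\to f_0$ in $L^r$ as $\lambda\to0$.
\item[(iii)] $Q(F_{x,\lambda},\Phi_{x,\lambda})\geq\Lambda_0-w(x,\lambda)-C_b\lambda^b$ for $0<b<a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use a smooth local frame. Differentiating $G(\exp_xy,\exp_xy')$ in $x$ amounts to applying one and the same smooth vector field in both variables of $G$. By Proposition \ref{green}, the map $x\mapsto e_x$ is therefore smooth with values in $L^\infty$. Dilations are linear isometries of $L^\infty$, so (i) follows from Lemma \ref{IFT}.

(ii) Let $e=e_{x,\lambda}$. By \eqref{moments},
$$
\iint|e|K(y,y')f_0(y)\varphi_0(y')\leq C\lambda^b\int|y|^b(U^{q+1}+V^{p+1})\leq C\lambda^b.
$$
Lemma \ref{stability} gives $\Lambda(e)\geq Q_e(f_0,\varphi_0)\geq\Lambda_0-C\lambda^b$. Then $Q_0(F_e,\Phi_e)\geq\Lambda_0-C\lambda^b$ as well, and Lemma \ref{centered} applies.

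(iii) Restricting $F_e$ and $\Phi_e$ to $B_{\delta/\lambda}$ lowers $Q_e$ by at most $C\int_{|y|>\delta/\lambda}(U^{q+1}+V^{p+1})\leq C\lambda^b$. The normalization can only increase $Q$.
\end{proof}

We combine several bubbles by averaging their masses. For $\sigma=\sum_{i=1}^kt_i\delta_{y_i}\in\BB_k$ set
$$
\FF_\lambda(\sigma)=\Big(\sum_it_iF_{y_i,\lambda}^r\Big)^{1/r}\in\mathcal S.
$$
This is continuous in $(\sigma,\lambda)$.

\begin{lemma}\label{upper}
Let $0<b<a$, and suppose that $w(x,\lambda)\leq C\lambda^b$ for all $x$ and $\lambda$.
\begin{itemize}
\item[(i)] For small $\lambda$, with $C$ independent of $k$ and $\sigma$,
$$
E(\FF_\lambda(\sigma))\leq(1+C\lambda^b)\Big(\sum_it_i^{1+2/n}\Big)^{-n/2}\leq(1+C\lambda^b)k.
$$
\item[(ii)] Let $m\in\{1,n\}$ satisfy $\frac{am}{a+m}<b<m$, and let $C_0>0$. There are numbers $\bar\lambda_k>0$ with $k\bar\lambda_k^b\to0$ and the following property. If $k$ is large and the support of $\sigma\in\BB_k$ is covered by at most $k/2$ balls of radius $C_0k^{-1/m}$, then $E(\FF_{\bar\lambda_k}(\sigma))<k$.
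\end{itemize}
\end{lemma}

\begin{proof}
Write $(F_i,\Phi_i)$ for the bubble at $y_i$, $f=\FF_\lambda(\sigma)$ and $\varphi=(\sum t_i\Phi_i^s)^{1/s}$. Where $f(x)\varphi(y)>0$, the numbers $\alpha_i=t_iF_i(x)^r/f(x)^r$ and $\beta_i=t_i\Phi_i(y)^s/\varphi(y)^s$ form probability vectors. Let $z_i=(\alpha_i^{1/r}\beta_i^{1/s})^{n/(n+2)}$. H\"older's inequality gives $\sum z_i\leq1$, so
\begin{equation}\label{pointwise}
\frac{\sum_it_i^{1+2/n}F_i(x)\Phi_i(y)}{f(x)\varphi(y)}=\sum_iz_i^{1+2/n}\leq\max_iz_i^{2/n}\leq1.
\end{equation}
By Lemma \ref{defect}(iii),
\begin{equation}\label{sum}
k^{1+2/n}N(f)\geq(\Lambda_0-C\lambda^b)\sum_i(kt_i)^{1+2/n}+\mathcal G,
\end{equation}
where
$$
\mathcal G=k^{1+2/n}\iint G(x,y)\Big(f(x)\varphi(y)-\sum_it_i^{1+2/n}F_i(x)\Phi_i(y)\Big)
$$
has a nonnegative integrand. This proves (i).

For (ii), the hypothesis on $b$ allows us to fix $\vartheta>1/b$ with $\vartheta(a-b)<a/m$. Take $\lambda=\bar\lambda_k=k^{-\vartheta}$. Then
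\begin{equation}\label{choice}
k\lambda^b\to0,\qquad\lambda k^{1/m}\to0,\qquad\lambda^b=o\big((\lambda k^{1/m})^a\big).
\end{equation}
We must show that the right hand side of \eqref{sum} exceeds $k\Lambda_0$. If some $kt_i$ lies outside $[1/2,2]$, strict convexity gives $\sum(kt_i)^{1+2/n}\geq k+c$, which is enough. So assume $1/2\leq kt_i\leq2$ for all $i$.

\begin{claim}
Let $\lambda\leq R<\delta/2$, and suppose that $d(y_i,y_{i'})\leq R$ for some $i'\neq i$. Then the region $x\in B(y_i,\lambda/2)$ contributes at least $c(\lambda/R)^a$ to $\mathcal G$.
\end{claim}

Fix such an $x$, let $l$ maximize $\alpha_l$, and choose $j\in\{i,i'\}$ with $j\neq l$. In normal coordinates at $y_j$, the set
$$
\Omega=\{y\in B(y_j,R):d(y,y_j)\leq2d(y,y_l)\}
$$
contains a half ball of radius $R$. On $\Omega$ we have $\Phi_l\leq C\Phi_j$, so $\beta_l\leq1-c$. Every index other than $l$ has $\alpha$-weight at most $1/2$. Hence the quotient in \eqref{pointwise} is at most $1-c'$ on $\Omega$, and the integrand of $\mathcal G$, including the factor $k^{1+2/n}$, is at least $cR^{2-n}F_i(x)\Phi_j(y)$ there. By \eqref{moments} the contribution is at least
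$$
cR^{2-n}\lambda^{n-n/r}\lambda^{n-n/s}(R/\lambda)^{n-2-a}=c(\lambda/R)^a.
$$
The claim is proved.

If two of the points are within distance $\lambda$, the claim gives $\mathcal G\geq c$, which is again enough. Otherwise the balls $B(y_i,\lambda/2)$ are disjoint. At least $k/2$ of the points share a covering ball with another point, so the claim with $R=2C_0k^{-1/m}$ gives $\mathcal G\geq ck(\lambda k^{1/m})^a$. By \eqref{choice} this exceeds $Ck\lambda^b$ for large $k$.
\end{proof}

We end this section with a lower bound. Let $x_1,\dots,x_k\in M$ have mutual distances at least $4D$, where $D\leq\delta$. Let $\lambda_i>0$ and $\lambda=\max\lambda_i\leq D$. Put $B^i=B(x_i,D)$, and let $\zeta_i=(\zeta+\nn)(\lambda_i^{-1}\exp_{x_i}^{-1}(\cdot))$, extended by zero outside $B(x_i,\lambda_i)$. For $f\in\mathcal S$ we consider the constraints
\begin{equation}\label{constraints}
\int_{B^1}f^r=\dots=\int_{B^k}f^r,\qquad k\int_M\zeta_if^r=\nn\quad(1\leq i\leq k),
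\end{equation}
and the excess
$$
\omega=\|f_*\|_r^r,\qquad f_*=\Big(k^{1/r}f-2\sum_i1_{B^i}I^r_{x_i,\lambda_i}f_0\Big)_+.
$$

\begin{lemma}\label{lower}
Suppose that $E\geq1$ on $\mathcal S$, and let $\frac n{q+1}<b<a$. There are $c_0,\omega_0>0$, independent of $k$, such that \eqref{constraints} and $\omega\leq\omega_0$ imply
$$
E(f)\geq k+c_0\Big(\omega+\sum_iw(x_i,\lambda_i)_+\Big)-C_k(\lambda/D)^b.
$$
\end{lemma}

\begin{proof}
Constants without the index $k$ do not depend on $k$. Set $\epsilon=(\lambda/D)^b$. From $N\leq\Lambda_0$ and Lemma \ref{defect}(iii) we get
\begin{equation}\label{wlower}
w(x,\rho)\geq-C\rho^b\quad\hbox{for all }x\hbox{ and }\rho.
\end{equation}
Let $\hat f=k^{1/r}f$, $v=G^*\hat f$ and $v_i=G^*(\hat f1_{B^i})$. Then
$$
\int_Mv^{p+1}=\sum_i\int_{B^i}v_iv^p+\mathcal R,\qquad\mathcal R=\iint_{(M\times M)\setminus\bigcup_iB^i\times B^i}\hat f(x)G(x,y)v(y)^p.
$$
By Young's inequality,
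\begin{equation}\label{young}
\int_Mv^{p+1}\leq\sum_i\int_{B^i}v_i^{p+1}+(p+1)\mathcal R.
\end{equation}

{\bf Step 1.} The diagonal terms. Write $\int_{B^i}\hat f^r=1-z$, so that $\hat f^r$ has mass $kz$ outside the balls. Put $\omega_i=z+\int_{B^i}f_*^r$, so that $\sum\omega_i=\omega$. We pull $\hat f1_{B^i}$ back to $\R^n$ by $I^r_{x_i,\lambda_i}$, and add a far translate of a fixed nonnegative bump whose $r$-th power has mass $z$. By \eqref{constraints} the result has norm $1$ and is centered. We apply Lemma \ref{stability} and \eqref{transplant}, with any $\varphi$ supported in $B_{D/\lambda_i}$, and send the bump to infinity. This gives
$$
\|v_i\|_{L^{p+1}(B^i)}\leq\Lambda_0-w(x_i,\lambda_i)-c\omega_i.
$$
Using \eqref{wlower}, we obtain
\begin{equation}\label{diagonal}
\sum_i\int_{B^i}v_i^{p+1}\leq k\Lambda_0^{p+1}-c\Big(\omega+\sum_iw(x_i,\lambda_i)_+\Big)+C_k\epsilon.
\end{equation}

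{\bf Step 2.} The remainder. Let
$$
U_i=\lambda_i^{-\frac n{q+1}}U(d(x_i,\cdot)/\lambda_i),\qquad V_i=\lambda_i^{-\frac n{p+1}}V(d(x_i,\cdot)/\lambda_i).
$$
Comparing $G$ with $K$ gives $G^*(U_i^q1_{B^i})\leq CV_i$ and $G(V_i^p1_{B^i})\leq CU_i$ on $M$. By \eqref{moments}, $\int_{M\setminus B^i}(U_i^{q+1}+V_i^{p+1})\leq C\epsilon$. Put $\psi=G^*f_*+\sum V_i1_{M\setminus B^i}$. Since the balls are disjoint,
\begin{gather*}
\hat f\leq C\sum_iU_i^q1_{B^i}+f_*,\qquad v^p\leq C\sum_iV_i^p1_{B^i}+C\psi^p,\\
\int_M\psi^{p+1}\leq C\omega^{\frac{p+1}r}+C_k\epsilon.
\end{gather*}
Inserting the first two bounds in $\mathcal R$ we find
$$
\mathcal R\leq C\sum_{i\neq j}\int_{B^i}U_i^qU_j+C\sum_j\int_{M\setminus B^j}f_*U_j+C\int_M\psi^{p+1}.
$$
Each term of the first sum is at most $C(\lambda_i/D)^{\frac n{q+1}}(\lambda_j/D)^{b-\frac n{q+1}}\leq C\epsilon$. The second sum is at most $C_k\omega^{1/r}\epsilon^{1/(q+1)}$. Hence, for every $\eta>0$,
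$$
\mathcal R\leq\eta\omega+C\omega^{\frac{p+1}r}+C_{k,\eta}\epsilon.
$$
Here $(p+1)/r>1$ because $pq>1$. So for small $\eta$ and $\omega_0$, independent of $k$, the first two terms are absorbed when we combine \eqref{young} and \eqref{diagonal}. Finally,
$$
E(f)=k\Big(\frac{\int_Mv^{p+1}}{k\Lambda_0^{p+1}}\Big)^{-\frac n{2(p+1)}},
$$
and the lemma follows from the inequality $(1-t)^{-\kappa}\geq1+\kappa t$ for $t<1$ and $\kappa>0$.
\end{proof}

\section{Proof of the main Results}

{\bf Proof of Theorem \ref{main}.} If \eqref{system} has a solution, we test the first equation with the positive principal eigenfunction of $L^*$ and get $\lambda_1(L)>0$.

Conversely, let $\lambda_1(L)>0$ and suppose that there is no solution. Fix $b$ with $\frac{an}{a+n}<b<a$. By Lemma \ref{flat} below, $w\leq C\lambda^b$. For a suitable $C_0$ and large $k$, $M$ is covered by at most $k/2$ balls of radius $C_0k^{-1/n}$. So Lemma \ref{upper} with $m=n$ gives, for large $k$,
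$$
\FF_\rho(\BB_k)\subset\{E<k+1\}\ \hbox{ for all }\rho\leq\bar\lambda_k,\qquad\FF_{\bar\lambda_k}(\BB_k)\subset\{E<k\}.
$$
This contradicts Lemma \ref{topology} below. It remains to prove these two lemmas.

\begin{lemma}\label{flat}
Suppose that \eqref{system} has no solution. Then $\sup_M|w(\cdot,\lambda)|\leq C_b\lambda^b$ for every $b<a$.
\end{lemma}

\begin{proof}
Fix $b\in(\frac n{q+1},a)$ and $\kappa\in(0,1)$. By Remark \ref{deformation} we have $E\geq1$, so Lemma \ref{lower} and \eqref{wlower} are available.

{\bf Step 1.} Bubbles on a curve. Take a smooth triangulation of $M$, which is in particular bi-Lipschitz. Choose a continuous map $\Pi:M\to\R^{n-1}$ that is affine of rank $n-1$ on each $n$-simplex; generic values at the vertices will do. Each fiber of $\Pi$ is a union of boundedly many segments. So for large $k$ it is covered by at most $k/2$ balls of radius $C_0/k$.

By Lemma \ref{defect}(ii), Lemma \ref{upper} applies with $m=1$ and an exponent in $(\frac a{a+1},\min\{a,1\})$. Let $\eta=\frac12\min\{1,c_0\omega_0\}$, which does not depend on $k$. We can then fix a large $k=2^{l_0}$ and $\lambda_+=\bar\lambda_k$ such that
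\begin{equation}\label{family}
\begin{aligned}
E(\FF_\rho(\sigma))&\leq k+\eta&&\hbox{if }\sigma\in\BB_k,\ \rho\leq\lambda_+,\\
E(\FF_\rho(\sigma))&<k&&\hbox{if }\sigma\in\BB_{k-1},\ \rho\leq\lambda_+,\\
E(\FF_{\lambda_+}(\sigma))&<k&&\hbox{if }\sigma\in\BB_k\hbox{ is supported in a fiber of }\Pi.
\end{aligned}
\end{equation}
From now on constants may depend on $k$. We let $\lambda\to0$ and put $D=\lambda^\kappa$ and $\epsilon=(\lambda/D)^b$.

\begin{claim}\label{net}
There is $C_1$ such that, for small $\lambda$, every geodesic ball of radius $C_1D$ contains a point $x$ with $w(x,\lambda)\leq C_1\epsilon$.
\end{claim}

We prove this in Steps 2 to 4. Take $C_1$ large, and suppose that for arbitrarily small $\lambda$ we have $w(\cdot,\lambda)>C_1\epsilon$ on some ball of radius $C_1D$.

{\bf Step 2.} A family of constraints. The ball contains a smaller ball lying in the interior of an $n$-simplex, with center $x_*$ and radius $C_2D$ in the affine coordinates of that simplex. Here $C_2$ is large if $C_1$ is large.

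We index $k$ points by the words $i=i_1\cdots i_{l_0}\in\{\pm1\}^{l_0}$. To each of the $k-1$ words $\mathfrak w$ of length $0,\dots,l_0-1$ we attach a vector $\theta_{\mathfrak w}\in S^{n-1}$. For $\theta\in P=(S^{n-1})^{k-1}$ set
$$
x_i(\theta)=x_*+C_2D\sum_{l=1}^{l_0}4^{-l}\,i_l\,\theta_{i_1\cdots i_{l-1}}.
$$
For large $C_2$ these points have mutual distances at least $4D$. Let $\Gamma$ be the automorphism group of the binary tree of words. It has order $2^{k-1}$. It acts on $P$ by permuting the $\theta_{\mathfrak w}$ and changing their signs, in such a way that the points $x_i(\theta)$ are permuted as the leaves are. This action is free, since the points are distinct. The group $\Gamma$ also permutes the coordinates of
$$
\Theta=\{(\lambda_i)\in(0,\lambda]^k:\max_i\lambda_i=\lambda\},
$$
which is homeomorphic to $\R^{k-1}$.

We take $C_1$ so large that Lemma \ref{lower} gives the following. If $f$ satisfies \eqref{constraints} for the points $x_i(\theta)$ and some $(\lambda_i)\in\Theta$, and if $\omega\leq\omega_0$, then
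\begin{equation}\label{barrier}
E(f)\geq k+c_0\omega+\epsilon.
\end{equation}

{\bf Step 3.} The intersection number. By Lemma \ref{upper}(i) there is $\lambda_-<\lambda/2$ with $E<k+\epsilon$ on $\FF_{\lambda_-}(\BB_k)$. By Remark \ref{deformation} there is $\tau_1$ with $T_{\tau_1}\{E\leq k+\eta\}\subset\{E<k+\epsilon\}$. Consider the manifold
$$
\mathcal W=(\BB_k\setminus\BB_{k-1})\times(\lambda_-,\lambda_+)\times(P\times\Theta)/\Gamma,
$$
of dimension $(n+1)k+n(k-1)$. At a point $(\sigma,\rho,[\theta,(\lambda_i)])$ with $\sigma=\sum t_j\delta_{y_j}$, and for $0\leq\tau\leq\tau_1$, put $f=T_\tau\FF_\rho(\sigma)$ and
\begin{gather*}
S^1=\Big(\Pi(y_j)-\frac1k\sum_{j'}\Pi(y_{j'})\Big)_j,\qquad S^2=\Big(\int_{B^i}f^r-\frac1k\sum_{i'}\int_{B^{i'}}f^r\Big)_i,\\
S^3=\Big(k\int_M\zeta_if^r-\nn\Big)_i.
\end{gather*}
The entries of $S^1$ are indexed by the atoms of $\sigma$, and those of $S^2$ and $S^3$ by the points $x_i(\theta)$. So $S_\tau=(S^1,S^2,S^3)$ is a continuous family of sections of a vector bundle over $\mathcal W$ of rank
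$$
(n-1)(k-1)+(k-1)+(n+1)k=\dim\mathcal W.
$$
A zero of $S_\tau$ means that $\sigma$ is supported in a fiber of $\Pi$ and $f$ satisfies \eqref{constraints}.

The excess $\omega$ is continuous on $[0,\tau_1]\times\mathcal W$. Let $\mathcal Z$ be the set of zeros with $\omega\leq\omega_0$. By \eqref{family} and \eqref{barrier}, on $\mathcal Z$ we have
$$
\omega\leq\omega_0/2,\qquad E(\FF_\rho(\sigma))\geq E(f)\geq k+\epsilon.
$$
By \eqref{family} and the choice of $\lambda_-$, the second inequality keeps $\sigma$ away from $\BB_{k-1}$ and $\rho$ away from $\lambda_\pm$. Moreover $S^3=0$ implies
\begin{equation}\label{mass}
\int_{B(x_i,\lambda_i)}f^r\geq\frac1{2k}.
\end{equation}
Since $f$ ranges in a compact subset of $L^r$, this keeps each $\lambda_i$ away from $0$. Hence $\mathcal Z$ is a compact subset of the open set $\{\omega<\omega_0\}$. The mod $2$ intersection number of $S_\tau$ with the zero section in $\{\omega<\omega_0\}$ is therefore defined and independent of $\tau$. It is $0$ for $\tau=\tau_1$, by \eqref{barrier}.

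{\bf Step 4.} The intersection number is $1$ for $\tau=0$. Consider any zero of $S_0$. By \eqref{mass}, for each $i$ there is $j$ such that $F_{y_j,\rho}^r$ has mass at least $1/(2k)$ in $B(x_i,\lambda_i)$. This forces $\rho\leq C\lambda_i$ and $d(y_j,x_i)\leq C\lambda_i$. Since $\lambda=o(D)$, different $i$ give different $j$, and we relabel so that $j=i$. Thus
$$
\xi_i=\lambda_i^{-1}\exp_{x_i}^{-1}(y_i)\quad\hbox{and}\quad\rho_i=\rho/\lambda_i
$$
are bounded. On any set where these variables are bounded, Lemma \ref{defect}(ii) gives, uniformly as $\lambda\to0$,
\begin{gather*}
D^{-1}S^1=\mathcal L\big((d\Pi\,\theta_{\mathfrak w})_{\mathfrak w}\big)+o(1),\qquad S^2_i=t_i-\frac1k+o(1),\\
S^3_i=kt_i\big(\mathfrak b(\xi_i,\rho_i)+\nn\big)-\nn+o(1).
\end{gather*}
Here $d\Pi$ is the linear part of $\Pi$ on our simplex, and $\mathcal L$ sends $(z_{\mathfrak w})$ to $(C_2\sum_l4^{-l}i_lz_{i_1\cdots i_{l-1}})_i$. By the orthogonality of the Haar basis, $\mathcal L$ is an isomorphism of $(\R^{n-1})^{k-1}$ onto the families with sum zero.

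The leading terms vanish exactly when $t_i=1/k$, $(\xi_i,\rho_i)=(0,1)$, and each $\theta_{\mathfrak w}$ is one of the two unit vectors in $\ker d\Pi$. These $2^{k-1}$ values of $\theta$ form a single orbit of $\Gamma$. Recalling that $|\mathfrak b|\to1$ as $\rho_i\to0$, we see that all zeros of $S_0$ approach this one point as $\lambda\to0$. In particular they have $\omega=o(1)$.

Near this point $(\theta,(t_i),(\xi_i),(\rho_i))$ are coordinates on $\mathcal W$, because $\rho=\lambda\min_i\rho_i$ and $\lambda_i=\rho/\rho_i$. In these coordinates the leading terms have a nondegenerate zero. So the intersection number is $1$ for small $\lambda$. This contradicts Step 3 and proves Claim \ref{net}.

{\bf Step 5.} From the net to all points. By Claim \ref{net} and \eqref{wlower}, $|w(\cdot,\lambda)|\leq C\epsilon$ on a $C_1D$-dense subset of $M$. Fix $j\geq1$ and $x\in M$. Let $\mathcal P$ be the Taylor polynomial of degree $j-1$ of $w(\cdot,\lambda)$ in normal coordinates at $x$. For fixed $R$, Lemma \ref{defect}(i) gives $|w-\mathcal P|\leq CD^j$ on $B_{RD}$. On the other hand,
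$$
\sup_{B_{RD}}|\nabla\mathcal P|\leq\frac{C(n,j)}{RD}\sup_{B_{RD}}|\mathcal P|.
$$
So, if $R$ is large, $\sup_{B_{RD}}|\mathcal P|$ is at most twice the supremum of $|\mathcal P|$ over the points of the dense subset in $B_{RD}$. It follows that
$$
|w(x,\lambda)|\leq C(\epsilon+D^j)=C(\lambda^{b(1-\kappa)}+\lambda^{\kappa j}).
$$
We take $b$ close to $a$, then $\kappa$ small, and then $j$ large. The lemma is proved.
\end{proof}

The last lemma is the topological argument of \cite{B-C}, which we adapt to the deformation $T_\tau$. Homology is taken with $\Z_2$ coefficients. Recall that $(\BB_k,\BB_{k-1})$ is a compact polyhedral pair, that $\BB_k\setminus\BB_{k-1}$ is a manifold of dimension $(n+1)k-1$, and that $\BB_{k-1}$ has codimension $n+1$. So $\BB_k$ has a fundamental class $[\BB_k]\in H_{(n+1)k-1}(\BB_k)$.

\begin{lemma}\label{topology}
Suppose that \eqref{system} has no solution. If $k\geq1$ and $\FF_\rho(\BB_k)\subset\{E<k+1\}$ for all $0<\rho\leq\lambda$, then
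$$
(\FF_\lambda)_*[\BB_k]\neq0\quad\hbox{in }H_*(\{E<k+1\},\{E<k\}).
$$
\end{lemma}

\begin{proof}
The class does not change when $\lambda$ decreases. By Lemmas \ref{defect}(ii) and \ref{upper}(i), the hypothesis holds for each $k$ once $\lambda$ is small. Suppose that the class vanishes for some $k$, and take the least such $k$.

Fix $x_0\in M$. Collapsing the complement of a small ball around $x_0$ gives a map $M\to S^n$, and hence a map $SP^k(M)\to SP^k(S^n)$. By the Dold-Thom theorem there is a class in $H^n(SP^k(S^n))$ which restricts to the generator on $S^n$. Its pullback to $SP^k(M)$ does not depend on the size of the ball. Since $SP^k(S^n)$ is a polyhedron, the pullback extends to an open $\varepsilon$-neighborhood $\mathcal N$ of $SP^k(M)$ in the probability measures. Consider the open sets
$$
\mathcal U=\{f\in\mathcal S:f^rdv_g\in\mathcal N\},\qquad\mathcal Y=\{E<k\},\qquad\mathcal X=\mathcal U\cup\mathcal Y,
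$$
and denote the resulting class by $\mathfrak o\in H^n(\mathcal U)$.

{\bf Step 1.} For small $\lambda$, we have $(\FF_\lambda)_*[\BB_k]=0$ in $H_*(\mathcal X,\mathcal Y)$.

We use the following consequence of \eqref{gain} and Lemma \ref{PS}:
\begin{equation}\label{near}
E(f_j)\leq k+o(1),\ \ E(Tf_j)\geq k\quad\Longrightarrow\quad\operatorname{dist}\big((Tf_j)^rdv_g,SP^k(M)\big)\to0.
\end{equation}
Together with Remark \ref{deformation}, it shows that $T^j\{E\leq c\}\subset\mathcal X$ if $c<k+1$ and $j$ is large. Chains have compact support and $T\mathcal Y\subset\mathcal Y$. So $(T^j\FF_\lambda)_*[\BB_k]=0$ in $H_*(\mathcal X,\mathcal Y)$ for large $j$.

It remains to check that $T_\tau\FF_\lambda(\BB_k)\subset\mathcal X$ for all $\tau\geq0$ when $\lambda$ is small. Otherwise there are $\lambda_j\to0$, $\sigma_j\in\BB_k$, integers $m_j\geq0$ and $\tau_j\in[0,1]$ such that $f_j=T^{m_j}\FF_{\lambda_j}(\sigma_j)$ satisfies $T_{\tau_j}f_j\notin\mathcal X$. Then
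$$
k\leq E(T_{\tau_j}f_j)\leq E(f_j)\leq E(\FF_{\lambda_j}(\sigma_j))\leq k+o(1).
$$
By \eqref{gain}, $\tau_j\gamma(f_j)\to0$. Along a subsequence one of the two factors tends to $0$, and in either case $\|T_{\tau_j}f_j-f_j\|_r\to0$. If $m_j\geq1$, then $f_j^rdv_g$ approaches $SP^k(M)$ by \eqref{near}. If $m_j=0$, the same holds because Lemma \ref{upper}(i) forces all the weights of $\sigma_j$ to tend to $1/k$. So $T_{\tau_j}f_j\in\mathcal U$ for large $j$, a contradiction.

{\bf Step 2.} Removing one bubble. By excision $H_*(\mathcal X,\mathcal Y)=H_*(\mathcal U,\mathcal U\cap\mathcal Y)$, so $\mathfrak o$ acts on this group by the cap product. Let
$$
\mathcal K=\{\sigma\in\BB_k:E(\FF_\lambda(\sigma))\geq k\}.
$$
For small $\lambda$ this is a compact subset of $\BB_k\setminus\BB_{k-1}$ on which all the weights are close to $1/k$. Let $\mathcal V$ be a small relatively compact open neighborhood of $\mathcal K$ in $\BB_k\setminus\BB_{k-1}$. On $\mathcal V$, the map $\sigma\mapsto\FF_\lambda(\sigma)^rdv_g$ is linearly homotopic in $\mathcal N$ to $\sum t_i\delta_{y_i}\mapsto\frac1k\sum\delta_{y_i}$.

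For $\sigma\in\mathcal V$, a sufficiently small ball around $x_0$ contains at most one atom. Hence $\FF_\lambda^*\mathfrak o$ is Poincar\'e dual in $\mathcal V$ to the submanifold $\{\sigma:x_0\in\operatorname{supp}\sigma\}$. For $k\geq2$ this submanifold is the part in $\mathcal V$ of the cone
$$
\mathcal C=\{(1-t)\delta_{x_0}+t\sigma':0\leq t\leq1,\ \sigma'\in\BB_{k-1}\},
$$
which is a chain with boundary $[\BB_{k-1}]$. By the naturality of the cap product and Step 1,
$$
(\FF_\lambda)_*[\mathcal C]=\mathfrak o\cap(\FF_\lambda)_*[\BB_k]=0\quad\hbox{in }H_*(\mathcal X,\mathcal Y).
$$
Taking the boundary gives $(\FF_\lambda)_*[\BB_{k-1}]=0$ in $H_*(\{E<k\})$. This contradicts the minimality of $k$.

If $k=1$, then $\mathcal Y=\emptyset$ and $\mathcal K=M$ by Remark \ref{deformation}. In this case $\mathfrak o\cap(\FF_\lambda)_*[M]$ is the class of a point in $H_0(\mathcal X)$. It is not zero, which contradicts Step 1.
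\end{proof}

\section{Appendix}

Here we prove the two technical lemmas used above.

\begin{lemma}\label{spectral}
The operator $A$ is compact on $L^\infty$ and from $L^2(\mu)$ to $L^2(\nu)$, and \eqref{gap} holds.
\end{lemma}

\begin{proof}
We have $A\alpha(y)=\int k_y\alpha$, where $k_y=K(y,\cdot)f_0/(\Lambda_0V(y))$ is a probability density. The map $y\mapsto k_y$ is continuous into $L^1$. Since $f_0=O(|y|^{-n-1})$, we have $k_y\to f_0/\|f_0\|_1$ in $L^1$ as $|y|\to\infty$. So for each $\varepsilon>0$ there is a finite partition of $\R^n$ on whose pieces $k_y$ varies by at most $\varepsilon$ in $L^1$. Let $\mathcal E$ be the corresponding conditional expectation with respect to $\nu$. Then $A-\mathcal EA$ has norm at most $\varepsilon$ on $L^\infty$, and at most $2$ from $L^1(\mu)$ to $L^1(\nu)$. By interpolation its $L^2$ norm is at most $\sqrt{2\varepsilon}$. This proves both compactness statements.

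For $e=0$, the identity \eqref{identity} holds for all unit pairs, and its left hand side is nonnegative. Expanding to second order gives
$$
\int\beta A\alpha\,d\nu\leq\frac{\|\alpha\|_{L^2(\mu)}^2}{2q}+\frac{\|\beta\|_{L^2(\nu)}^2}{2p}
$$
for bounded $\alpha,\beta$ of mean zero. Taking $\beta=pA\alpha$ and using density, we get $pq\|A\alpha\|^2\leq\|\alpha\|^2$ for all $\alpha\in L^2(\mu)$ of mean zero.

If \eqref{gap} fails, then by compactness there is $\alpha\neq0$, orthogonal to $1$ and $\zeta$, with $pqA^*A\alpha=\alpha$. The operator $1-pqA^*A$ is Fredholm of index $0$ on $L^\infty$, and its kernel in $L^2(\mu)$ annihilates its range in $L^\infty$. Comparing dimensions, its kernels in $L^2(\mu)$ and $L^\infty$ coincide, so $\alpha$ is bounded. Then $(U\alpha,qVA\alpha)$ tends to $0$ at infinity and solves the linearization of $-\Lambda_0\Delta U=V^p$, $-\Lambda_0\Delta V=U^q$. By Proposition \ref{euclid}(iv), $\alpha\mu$ is the derivative of $\mu$ along a family of translations and dilations. Since $d\mathfrak b(0,1)$ is invertible, $\int\zeta\alpha\,d\mu=0$ forces $\alpha=0$, a contradiction.
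\end{proof}

The Euclidean version of the next lemma is due to Hang \cite{H}.

\begin{lemma}\label{regularity}
Let $(u,v)\in L^{q+1}(M)\times L^{p+1}(M)$ be a nonzero nonnegative solution of $u=G(v^p)$, $v=G^*(u^q)$. Then $(u,v)$ is a smooth solution of \eqref{system}.
\end{lemma}

\begin{proof}
Let $m(\rho)=\sup_x\int_{B(x,\rho)}(u^{q+1}+v^{p+1})$, which tends to $0$ with $\rho$. Let $2\rho\leq R$ with $R$ small. We split the potentials at $B(x,R)$, and use the HLS inequality inside and H\"older's inequality outside. This gives
$$
m(\rho)\leq Cm(R)^{1+\kappa}+C(\rho/R)^n,\qquad1+\kappa=\min\Big\{\frac{q+1}s,\frac{p+1}r\Big\}>1.
$$
Take $m_0$ small and $R_0$ with $m(R_0)\leq m_0$. Define $m_{j+1}=2Cm_j^{1+\kappa}$ and $R_{j+1}=m_j^{(1+\kappa)/n}R_j$. Then $m(R_j)\leq m_j$, and both $|\log m_j|$ and $|\log R_j|$ are comparable to $(1+\kappa)^j$. Hence $m(\rho)\leq C\rho^\varepsilon$ for some small $\varepsilon>0$.

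With this bound, the last term of \eqref{hedberg} for $f=u^q$ improves to $C\rho^{2-(n-\varepsilon)/r}$. So $v\leq C(\mathcal M(u^q))^{1-2r/(n-\varepsilon)}$, and $v\in L^t$ for some $t>p+1$. Each further use of the two equations multiplies $\frac1{p+1}-\frac1t$ by $pq>1$. After finitely many steps $u$ and $v$ are bounded. They are then continuous and strictly positive, and elliptic regularity shows that they are smooth.
\end{proof}

\end{document}
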